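\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{axiomsc}{Axiom scheme}
\newtheorem*{convention}{Convention}

\numberwithin{equation}{section}

\newcommand{\fp}[1]{\left[#1\right]}
\newcommand{\ip}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Za}{\mathcal{Z}_\alpha}
\newcommand{\Ta}{\mathcal{T}_\alpha}
\newcommand{\Sa}{\mathcal{S}_\alpha}
\DeclareMathOperator{\Th}{Th}

\begin{document}

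\title[A short proof for the integers with a Beatty function]{A short proof
of model-completeness and decidability for the additive integers with a
Beatty function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\alpha$ be a transcendental real number and $f(x)=\ip{\alpha x}$.
Khani, Valizadeh and Zarei gave a complete and model-complete axiomatization
of $\Za=\langle\ZZ,+,0,1,f\rangle$, which is decidable when $\alpha$ is
computable. We prove their theorem by linear algebra. The quotient of a model
by a submodel is a vector space over $\QQ(t)$, and one choice of basis in it
turns an existential formula into a system of strict linear inequalities.
Kronecker's theorem then solves this system in the submodel.
\end{abstract}

\keywords{Beatty sequence, model-completeness, decidability, ordered abelian
group, Kronecker's theorem}

\maketitle

\section{Introduction}

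This paper concerns the structure $\Za=\langle\ZZ,+,0,1,f\rangle$, in which
$f(x)=\ip{\alpha x}$ enumerates the Beatty sequence of an irrational number
$\alpha$.

For quadratic $\alpha$, the decidability of $\Za$ follows from work of
Hieronymi \cite{H} which rests on automata. Khani and Zarei \cite{KZ} gave a
model-theoretic proof for the golden ratio. G\"unayd{\i}n and \"Ozsahakyan
\cite{GO} axiomatized the reduct in which the Beatty sequence is only a
predicate. The transcendental case, where the iterates of $f$ satisfy no linear
relation, is due to Khani, Valizadeh and Zarei \cite{KVZ}. Their Main Theorem
says that a certain theory $\Ta$ axiomatizes $\Za$ completely, is
model-complete, has the strict order property, and is decidable if $\alpha$ is
computable. We know of no other proof of it.

The argument of \cite{KVZ} works on formulas. It separates inequalities between
the decimal parts $\fp{\alpha x}=\alpha x-f(x)$, called \emph{non-algebraic},
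from equations, called \emph{algebraic}. The equations are removed one at a
time by changes of variables. As $f$ is only almost additive, each change
creates error terms and case distinctions, which have to be translated back
into inequalities.

We prove the same theorem without eliminating any equation. Given models
$M\subseteq N$, we send a solution from $N$ to $M$ by a group homomorphism, and
only have to make this homomorphism commute with $f$ at finitely many points.
Three axiom schemes are needed. They form a theory $\Sa$, and each is stated
once we have seen that it holds in $\Za$. The steps are as follows.

\begin{itemize}
\item[Step 1.] In any model, the pair $(x,f(x))$ is an element of an ordered
abelian group, where it plays the part of $\fp{\alpha x}$
(Section~\ref{secDecimals}).
\item[Step 2.] A solvable system of strict linear inequalities, with unknowns
between $0$ and $1$, can be solved by decimals $\fp{\alpha f^j(x_i)}$
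(Section~\ref{secNonAlg}).
\item[Step 3.] The quotient $N/M$ is a vector space over $\QQ(t)$, with $t$
acting as $f$. In a suitable basis, commuting with $f$ is ensured by such a
system (Section~\ref{secAlg}).
\end{itemize}

The Main Theorem, for both $\Sa$ and $\Ta$, closes Section~\ref{secAlg}. Its
proof quotes only Kronecker's theorem and Robinson's test. In the last section
we compare the two proofs and observe that ours also eliminates quantifiers in
a larger language.

\begin{convention}\hfill
\begin{itemize}
\item[(1)] $\alpha$ is a transcendental real number of either sign, not
necessarily computable.
\item[(2)] As in \cite{KVZ}, the language is $\cL=\{+,-,0,1,f\}$. An integer
occurring as a term stands for its numeral, and $f^0(x)=x$.
\item[(3)] Orders are linear, and a structure is denoted like its universe.
\end{itemize}
\end{convention}

\subsection*{A note on the sources of the ideas}
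From \cite{KVZ} we take the plan of proving model-completeness through
decimals, Kronecker's theorem and Fourier--Motzkin elimination. Our axioms are
adapted from theirs. Lemmas~\ref{lemFormula}, \ref{lemDense} and
\ref{lemBounds} have counterparts there and are proved afresh here. That the
basic axioms on $f$ already order the decimals is shown in
\cite[Lemma~2.2]{KVZ2}.

The group of Step~1 is a form of the classical universal cover of a cyclically
ordered group, which Tran and Walsberg \cite{TW} use for the cyclic order
that $\alpha$ induces on $\ZZ$; see also \cite{BP}. The factor $m$ in Axiom
scheme~\ref{axDense} comes from the regular density of Robinson and Zakon
\cite{RZ}. Treating an almost additive map as a scalar is the idea behind the
Eudoxus reals \cite{AC,Ar}. A divisible analogue of our models, namely ordered
groups with a $\QQ(t)$-vector space structure and a density axiom, is studied
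in \cite{BCH}; see also \cite{Ch} on generic endomorphisms.

\section{Decimals in an ordered group}\label{secDecimals}

The following sentences hold in $\Za$; for (3), note that $\alpha x$ is an
integer only when $x=0$.

\begin{axiomsc}\label{axBasic}\hfill
\begin{itemize}
\item[(1)] The axioms of abelian groups, $n\neq0$ for each $n\geq1$, and
$f(n)=\ip{\alpha n}$ for each $n\in\ZZ$.
\item[(2)] $\forall x\forall y\ \big(f(x+y)-f(x)-f(y)\in\{0,1\}\big)$.
\item[(3)] $\forall x\ \big(x\neq0\leftrightarrow f(x)+f(-x)+1=0\big)$.
\end{itemize}
\end{axiomsc}

Let $M$ satisfy this scheme. By (1), $\Za$ is a substructure of $M$. Put
\[
D_M=\{(x,y)\in M^2: f(x)-y\in\ZZ\},
\]
and think of $(x,y)$ as the number $\alpha x-y$. Accordingly, we identify
$k\in\ZZ$ with $(0,-k)\in D_M$, and define
\[
\ip{(x,y)}=f(x)-y\in\ZZ,\qquad \fp{\alpha x}=(x,f(x))\in D_M .
\]
Thus every $d=(x,y)\in D_M$ satisfies
\begin{equation}\label{eqSplit}
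d=\fp{\alpha x}+\ip{d}.
\end{equation}

\begin{lem}\label{lemGroup}
$D_M$ is a subgroup of $M^2$, and it is an ordered group under the rule
$d\geq0\Leftrightarrow\ip{d}\geq0$. For $(x,y)\in D_M$ we have
\begin{equation}\label{eqGraph}
y=f(x)\quad\Longleftrightarrow\quad 0\leq(x,y)<1 .
\end{equation}
In particular, $0<\fp{\alpha x}<1$ for all $x\neq0$.
\end{lem}

\begin{proof}
Let $d,e\in D_M$. By (2), $d+e\in D_M$ and $\ip{d+e}\geq\ip{d}+\ip{e}$, so a
sum of non-negative elements is non-negative. On $\ZZ$ the rule gives the usual
order. If $d\notin\ZZ$, its first coordinate is non-zero, so (3) gives
$-d\in D_M$ and $\ip{-d}=-\ip{d}-1$. Hence exactly one of $d$ and $-d$ is
non-negative, and $D_M$ is an ordered group. Finally $\ip{d-1}=\ip{d}-1$, so
$0\leq d<1$ means $\ip{d}=0$.
\end{proof}

\begin{notation}
$V_M$ denotes the divisible hull of $D_M$, a non-zero ordered $\QQ$-vector
space.
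\end{notation}

If $M\subseteq N$, then $D_M\subseteq D_N$ and $V_M\subseteq V_N$ as ordered
groups. For $M=\Za$, the map $(x,y)\mapsto\alpha x-y$ identifies $D_M$ with the
ordered subgroup $\ZZ+\alpha\ZZ$ of $\RR$, and $\fp{\alpha x}$ with the usual
decimal part.

\begin{lem}\label{lemFormula}
From integers $n_1,\ldots,n_r,k$ one can compute a quantifier-free formula
which expresses $\sum_i n_i\fp{\alpha x_i}+k\geq0$ in all models of Axiom
scheme~\ref{axBasic}.
\end{lem}

\begin{proof}
The integer part of the left side is $c+k$, where $c$ is the term
$f(\sum_i n_ix_i)-\sum_i n_if(x_i)$. By repeated use of (2), the value of $c$
is an integer of absolute value at most $K=\sum_i|n_i|$. Take the disjunction
of the equations $c=j$ for $-k\leq j\leq K$.
\end{proof}

From now on we use these inequalities, and their negations, as $\cL$-formulas.

\section{The non-algebraic part}\label{secNonAlg}

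\begin{fact}[Kronecker; {\cite[Theorem 442]{HW}}]\label{factKronecker}
If the real numbers $1,\beta_0,\ldots,\beta_n$ are linearly independent over
$\QQ$, then the points $(\beta_jx_0-x_{j+1})_{0\leq j\leq n}$, for
$x_0,\ldots,x_{n+1}\in\ZZ$, are dense in $\RR^{n+1}$.
\end{fact}

\begin{lem}\label{lemDense}
The points $\big(\fp{\alpha f^j(x)}\big)_{0\leq j\leq n}$, for $x\in\ZZ$, are
dense in $[0,1]^{n+1}$.
\end{lem}

\begin{proof}
Take $\beta_j=\alpha^{j+1}$ in Fact~\ref{factKronecker}, and apply the
invertible linear map
\[
(w_0,\ldots,w_n)\mapsto(w_0,\ w_1-\alpha w_0,\ \ldots,\ w_n-\alpha w_{n-1}).
\]
We find that the points $(\alpha x_j-x_{j+1})_{0\leq j\leq n}$ are dense in
$\RR^{n+1}$. If such a point lies in $(0,1)^{n+1}$, then $x_{j+1}=f(x_j)$ for
all $j$, so its coordinates are the numbers $\fp{\alpha f^j(x_0)}$.
\end{proof}

The next scheme asks for such a point in a non-empty open box whose lowest
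corner lies in $[0,1)^{n+1}$. It therefore holds in $\Za$.

\begin{axiomsc}[for $n\geq0$, $m\geq1$ and $0\leq k_0,\ldots,k_n<m$]
\label{axDense}
For all $y_0,\ldots,y_n$ and all $z\neq0$ there is an $x$ such that
\begin{equation}\label{eqBox}
\bigwedge_{j=0}^n\quad
0<m\fp{\alpha f^j(x)}-\big(\fp{\alpha y_j}+k_j\big)<\fp{\alpha z}.
\end{equation}
\end{axiomsc}

By a \emph{strict system over} an ordered $\QQ$-vector space $V$ we mean a
finite set of inequalities $v+\sum_i q_iu_i>0$ in unknowns $u_i$, with $v\in V$
and $q_i\in\QQ$.

\begin{lem}[Fourier--Motzkin]\label{lemFM}
Let $V\subseteq W$ be non-zero ordered $\QQ$-vector spaces. A strict system
over $V$ which is solvable in $W$ is solvable in $V$.
\end{lem}

\begin{proof}
We use induction on the number of unknowns. Write each inequality involving the
last unknown as a lower or an upper bound for it. Replace these inequalities by
the conditions that every lower bound is less than every upper bound. The new
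system is solvable in $W$, hence in $V$. A value for the last unknown now
exists because $V$ is densely ordered without endpoints.
\end{proof}

\begin{lem}\label{lemSolve}
Let $M$ satisfy Axiom schemes~\ref{axBasic} and~\ref{axDense}. Suppose that a
strict system over $V_M$, in unknowns $u_{ij}$ $(1\leq i\leq r,\ 0\leq j\leq
n)$, has a solution $(v_{ij})$ in $V_M$ with all $0<v_{ij}<1$. Then it has a
solution $u_{ij}=\fp{\alpha f^j(x_i)}$ with $x_1,\ldots,x_r\in M$.
\end{lem}

\begin{proof}
The inequalities are strict and finite in number, so there is $\varepsilon>0$
in $V_M$ such that they hold whenever all $0<u_{ij}-v_{ij}<\varepsilon$. Choose
$m\geq1$ such that $m\varepsilon$ and all $mv_{ij}$ lie in $D_M$. By
\eqref{eqSplit} we can write $mv_{ij}=\fp{\alpha y_{ij}}+k_{ij}$ with
$0\leq k_{ij}<m$. There is also $z\neq0$ with $\fp{\alpha z}\leq m\varepsilon$:
if $m\varepsilon<1$ then $m\varepsilon$ is itself such a decimal, and otherwise
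$z=1$ will do. For each $i$, Axiom scheme~\ref{axDense} gives $x_i\in M$ with
$0<m\fp{\alpha f^j(x_i)}-mv_{ij}<m\varepsilon$ for all $j$.
\end{proof}

\section{Adding the algebraic part}\label{secAlg}

For a non-zero polynomial $h=\sum_j m_jt^j\in\ZZ[t]$, let $h_f(x)$ be the term
$\sum_j m_jf^j(x)$, and let $C_h=\sum_j|m_j|\sum_{0\leq i<j}|\alpha|^i$.

\begin{lem}\label{lemBounds}
In $\Za$ we have $|h_f(x)-h(\alpha)x|\leq C_h$ for all $x$.
\end{lem}

\begin{proof}
Since $|f^{j+1}(x)-\alpha^{j+1}x|\leq1+|\alpha|\,|f^j(x)-\alpha^jx|$, induction
gives $|f^j(x)-\alpha^jx|\leq\sum_{i<j}|\alpha|^i$.
\end{proof}

As $h(\alpha)\neq0$, for each $y\in\ZZ$ there is $x\in\ZZ$ with
$C_h\leq h(\alpha)x-y\leq C_h+|h(\alpha)|$. With the lemma, this shows that
$\Za$ satisfies part (1) below. Part (2) follows from the lemma directly.

\begin{axiomsc}[for $0\neq h\in\ZZ{[t]}$, $k\in\ZZ$ and $K\in\NN$]
\label{axDiv}\hfill
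\begin{itemize}
\item[(1)] $\forall y\exists x\ \bigvee_{j=0}^{K}h_f(x)=y+j$, provided that
$K>|h(\alpha)|+2C_h$.
\item[(2)] $\forall x\ \big(h_f(x)=k\to\bigvee_{j=-K}^{K}x=j\big)$, provided
that $K|h(\alpha)|>|k|+C_h$.
\end{itemize}
\end{axiomsc}

\begin{notation}
$\Sa$ is the theory made of Axiom schemes~\ref{axBasic}, \ref{axDense}
and~\ref{axDiv}.
\end{notation}

If $M$ satisfies Axiom scheme~\ref{axBasic}, then $f$ induces an endomorphism of
the group $M/\ZZ$. We regard $M/\ZZ$ as a $\ZZ[t]$-module, with $t$ acting as
this endomorphism.

\begin{dfn}
$M$ is \emph{admissible} if it satisfies Axiom schemes~\ref{axBasic}
and~\ref{axDense}, and every non-zero $h\in\ZZ[t]$ acts bijectively on $M/\ZZ$.
In that case $M/\ZZ$ is a vector space over $\QQ(t)$.
\end{dfn}

Models of $\Sa$ are admissible, since the two parts of Axiom
scheme~\ref{axDiv} give surjectivity and injectivity. The next lemma is the
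heart of the proof.

\begin{lem}[Retraction]\label{lemRetract}
Let $M\subseteq N$ be admissible and let $F\subseteq N$ be finite. There are a
subgroup $G$ of $N$ containing $M\cup F\cup f(F)$ and a group homomorphism
$\rho:G\to M$ which is the identity on $M$ and satisfies
$\rho(f(s))=f(\rho(s))$ for all $s\in F$.
\end{lem}

\begin{proof}
Elements of $M$ impose no condition, so assume $F\cap M=\emptyset$. Since
$M/\ZZ$ is a $\QQ(t)$-subspace of $N/\ZZ$, the quotient $N/M$ is a
$\QQ(t)$-vector space. Take a basis of the span of the image of $F$, and divide
it by a common denominator in $\ZZ[t]$ of the coordinates of the elements of
$F$. These coordinates now lie in $\ZZ[t]$; let $n$ bound their degrees. Lift
the new basis to $a_1,\ldots,a_r\in N$. The elements $f^j(a_i)$ are linearly
independent over $\ZZ$ modulo $M$, and $F$ is contained in
\[
G=M\oplus\bigoplus_{i=1}^r\bigoplus_{j\geq0}\ZZ f^j(a_i).
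\]

For $s\in F$ write $s=b_s+\sum_{i,j}c_{sij}f^j(a_i)$, with $b_s\in M$,
$c_{sij}\in\ZZ$ and $0\leq j\leq n$. Define $d_s\in D_N$ by
\begin{equation}\label{eqUp}
(s,f(s))=d_s+\sum_{i,j}c_{sij}\fp{\alpha f^j(a_i)}.
\end{equation}
The first coordinate of $d_s$ is $b_s$, so $d_s\in D_M$ by \eqref{eqSplit}.
Comparing second coordinates in \eqref{eqUp} then shows that $f(s)\in G$.

None of the elements $s$ and $f^j(a_i)$ is zero. So by Lemma~\ref{lemGroup},
the values $u_{ij}=\fp{\alpha f^j(a_i)}\in V_N$ solve the following strict
system over $V_M$:
\begin{equation}\label{eqSystem}
0<u_{ij}<1\quad(\text{all }i,j),\qquad
0<d_s+\sum_{i,j}c_{sij}u_{ij}<1\quad(s\in F).
\end{equation}
By Lemmas~\ref{lemFM} and~\ref{lemSolve}, it also has a solution
$u_{ij}=\fp{\alpha f^j(x_i)}$ with $x_1,\ldots,x_r\in M$.

Let $\rho:G\to M$ be the homomorphism which fixes $M$ pointwise and sends
$f^j(a_i)$ to $f^j(x_i)$ for all $i$ and all $j\geq0$. Recall that
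$\fp{\alpha f^j(a_i)}$ is the pair $(f^j(a_i),f^{j+1}(a_i))$. Applying $\rho$ to
both coordinates of \eqref{eqUp} therefore gives
\[
\big(\rho(s),\rho(f(s))\big)=d_s+\sum_{i,j}c_{sij}\fp{\alpha f^j(x_i)}.
\]
The right side belongs to $D_M$, and lies between $0$ and $1$ by
\eqref{eqSystem}. Now \eqref{eqGraph} says that $\rho(f(s))=f(\rho(s))$.
\end{proof}

This is all that the Main Theorem needs for $\Sa$. To obtain it for the theory
$\Ta$ of \cite{KVZ} as well, we recall that $\Ta$ consists of the theory of
$\ZZ$-groups and the following axioms, numbered as they are there.
\begin{itemize}
\item[(T1)] $f(n)=\ip{\alpha n}$ for $n\in\ZZ$.
\item[(T2)] Part (2) of Axiom scheme~\ref{axBasic}; $f(-x)=-f(x)-1$ for
$x\neq0$; one of any $|f(1)|+1$ consecutive elements is a value of $f$; and the
relation $\fp{\alpha x}<\fp{\alpha y}$ is a dense order.
\item[(T3)] If $\fp{\alpha y_j}<\fp{\alpha z_j}$ for $1\leq j\leq n$, then
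infinitely many $x$ satisfy
$\fp{\alpha y_j}<\fp{\alpha f^j(x)}<\fp{\alpha z_j}$ for all these $j$.
\item[(T4)] The sentences
$\forall\bar y\,(\exists\bar x\,\Gamma(\bar x;\bar y)\leftrightarrow
\chi(\bar y))$ true in $\Za$, where $\chi$ is quantifier-free and $\Gamma$ is a
finite conjunction of strict linear inequalities in the $\fp{\alpha f^j(x_i)}$
and $\fp{\alpha y_i}$, with integer coefficients and constant terms
$\fp{\alpha q}+k$ ($q\in\NN$, $k\in\ZZ$).
\item[(T5)] $\forall y\exists x\bigvee_{j=0}^{K}h_f(x)=y+j$, for each
$h\neq0$ and a bound $K$ valid in $\Za$.
\item[(T6)] If $h_f(x)-h_f(y)\in\{-k,\ldots,k\}$, then
$x-y\in\{-K,\ldots,K\}$; this for each $h\neq0$, each $k\in\NN$ and a bound $K$
valid in $\Za$.
\end{itemize}

\begin{rem}
This list repairs some evident slips in the printed axioms. We have supplied the
conditions $x\neq0$ (without which the theory is inconsistent) and $h\neq0$,
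and the absolute value in (T2). We have also corrected the direction of the
hypothesis in (T3). Scheme (T1) is stated in the sense given to it in
\cite[Remark~2.2]{KVZ}. It is omitted from the sentence defining $\Ta$ there,
but is used as an axiom in the proof of the Main Theorem.
\end{rem}

\begin{lem}\label{lemCompare}
$\Za$ is a model of $\Ta$, and every model of $\Ta$ is admissible.
\end{lem}

\begin{proof}
The density statements in (T2) and (T3) hold in $\Za$ by Lemma~\ref{lemDense}.
The other axioms hold there by their definition or by elementary properties of
the floor function.

Let $M\models\Ta$. Axiom scheme~\ref{axBasic} follows from (T1) and (T2). Each
$h\neq0$ is surjective on $M/\ZZ$ by (T5), and injective by (T6) with $y=0$. In
$\Za$, the system \eqref{eqBox} has a solution $x$ if and only if $z\neq0$. This
equivalence is an instance of (T4), so $M$ satisfies Axiom
scheme~\ref{axDense}. It does not matter which quantifier-free formulas are
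chosen to express the inequalities, because (T4) with $\Gamma$ empty yields all
universal sentences true in $\Za$.
\end{proof}

\begin{mthm}
Let $\alpha$ be a transcendental real number. Each of $\Sa$ and $\Ta$ is
model-complete and axiomatizes the complete theory of $\Za$. This theory has the
strict order property, and it is decidable if $\alpha$ is computable.
\end{mthm}

\begin{proof}
Both theories hold in $\Za$ and have only admissible models. By Robinson's test
\cite[Theorem~8.3.1]{Ho}, a theory is model-complete if, for any two of its
models $M\subseteq N$, every quantifier-free formula $\varphi(\bar x)$ with
parameters in $M$ which has a solution $\bar a$ in $N$ has one in $M$.

By part (3) of Axiom scheme~\ref{axBasic}, a negated equation is equivalent to
an equation. So we may assume that $\varphi$ is built from equations using only
$\wedge$ and $\vee$. Let $F$ consist of the entries of $\bar a$ and the values
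at $\bar a$ of all terms and subterms of $\varphi$, and take $\rho$ from
Lemma~\ref{lemRetract}. By induction,
$\rho(\tau(\bar a))=\tau(\rho(\bar a))$ for each of these terms $\tau$. Hence
every equation in $\varphi$ which is true of $\bar a$ is true of $\rho(\bar a)$,
and $M\models\varphi(\rho(\bar a))$. This proves model-completeness.

Every model contains $\Za$ as a substructure, hence as an elementary
substructure. So both theories axiomatize $\Th(\Za)$. The formula
$\fp{\alpha x}<\fp{\alpha y}$ linearly orders the infinite set $\ZZ$, which
gives the strict order property.

Finally let $\alpha$ be computable. Then $n\mapsto\ip{\alpha n}$ is computable,
because $\alpha n\notin\ZZ$ for $n\neq0$. Axiom scheme~\ref{axDense} can be
listed by Lemma~\ref{lemFormula}. The provisos in Axiom scheme~\ref{axDiv} are
strict inequalities between reals computable from $h$, $k$ and $K$, so the true
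ones can be listed too. Thus $\Sa$ is recursively enumerable and complete, and
its set of consequences, which is also that of $\Ta$, is decidable.
\end{proof}

\section{Concluding remarks}

\subsection{Comparison with the original proof}
The error terms that are followed through the changes of variables in
\cite[Section~4]{KVZ} are integers, so they vanish in $N/M$. The results on
compositions and substitutions, the ``Technical Trick'', and its application to
one equation after another (items 4.7--4.14 there) are thereby replaced with the
choice of a basis in Lemma~\ref{lemRetract}. The case distinctions disappear
because the elements $d_s$ record the carries that actually occur in $N$.

The axioms become simpler too. The scheme (T4), which postulates quantifier
elimination for all non-algebraic systems, is needed only for the boxes
\eqref{eqBox}. The divisibility axioms of $\ZZ$-groups, (T3), and the last two
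clauses of (T2) follow from $\Sa$.

\subsection{On quantifier elimination}
The difficulty of eliminating quantifiers for transcendental $\alpha$ is raised
in \cite[Remark~4.16]{KVZ}. Our proof shows that it is enough to name
approximate inverses of the terms $h_f$. For each $h\neq0$, fix $K$ as in part
(1) of Axiom scheme~\ref{axDiv}. In $\Za$, the set of $x$ with
$h_f(x)-y\in\{0,\ldots,K\}$ is finite and non-empty. Let $g_h(y)$ be its element
with the least $\fp{\alpha x}$. The function $g_h$ is definable.

\begin{prop}
$\Th(\Za)$ has quantifier elimination in the language
$\cL^+=\cL\cup\{g_h:0\neq h\in\ZZ[t]\}$.
\end{prop}

\begin{proof}
Let $A$ be a common $\cL^+$-substructure of models $M$ and $N$. By the usual
criterion \cite[Theorem~3.1.4]{Ma}, it suffices to show that a formula with
parameters in $A$ which holds in $N$ also holds in $M$. By the Main Theorem we
may take it to be an existential $\cL$-formula.

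The structure $A$ satisfies Axiom scheme~\ref{axBasic}, which is universal. Each
$h\neq0$ is injective on $A/\ZZ\subseteq N/\ZZ$, and is surjective on $A/\ZZ$
because $A$ is closed under $g_h$. So $N/A$ is a $\QQ(t)$-vector space, and we
can form $G$ and the system \eqref{eqSystem} with $A$ in place of $M$. By
Lemma~\ref{lemFM} the system is solvable in $V_A\subseteq V_M$, and
Lemma~\ref{lemSolve} provides $x_1,\ldots,x_r\in M$. The resulting homomorphism
$\rho:G\to M$ fixes $A$ pointwise and commutes with $f$ on $F$. As in the Main
Theorem, it carries a witness in $N$ to a witness in $M$.
\end{proof}

\end{document}
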